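\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ot}{\otimes}
\newcommand{\ocn}{\odot}
\newcommand{\st}{\star}
\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb R Hom}
\DeclareMathOperator{\fHom}{\mathfrak{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Tors}{{\operatorname{\mathsf{--Tors}}}}
\newcommand{\Ctrh}{{\operatorname{\mathsf{--Ctrh}}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\prj}{\mathsf{prj}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
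\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bs}{\mathbf s}
\newcommand{\boL}{\mathbb L}
\newcommand{\boR}{\mathbb R}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of the MGM equivalence]
{A short proof of the MGM equivalence \\
and the co-contra correspondence \\ on Noetherian formal schemes}
\author{Claude}
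\date{Autonomous unpublished manuscript}

\begin{abstract}
 Positselski proved that quasi-coherent torsion sheaves and contraherent
cosheaves of contramodules on a Noetherian formal scheme have equivalent
derived categories, provided that the formal scheme is semi-separated or
finite-dimensional.
 In the presence of a dualizing complex, he also identified
the coderived category of the former with the contraderived category of
the latter.
 We give a short proof of both theorems that makes no use of cotorsion
modules.
 It rests on the \v Cech acyclicity of flat contraadjusted modules and
on a two-sided amplitude estimate for the contraherent Hom functor.
 The first theorem is obtained for every Noetherian formal scheme and for
all the conventional and absolute derived categories, bounded or not.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

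\subsection{{}}
 The Matlis--Greenlees--May (MGM) equivalence identifies derived torsion
complexes of modules with derived complete ones~\cite{GM,AJL0,DG,PSY}.
 Positselski recast it as an equivalence between the derived categories
of torsion modules and contramodules~\cite{Pmgm}.
 In the paper~\cite{Pform}, which builds on his theory of contraherent
cosheaves on schemes~\cite{Pcosh}, he extended it to a Noetherian formal
scheme~$\fX$.
 There torsion modules are replaced by the abelian category $\fX\Tors$
of quasi-coherent torsion sheaves, and contramodules by the exact
category $\fX\Ctrh$ of contraherent cosheaves of contramodules.

 The first main result of~\cite{Pform} is an equivalence
\begin{equation} \label{mgm}
 \boR\fHom(\cB,{-})\colon\sD^\st(\fX\Tors)\,\simeq\,
 \sD^\st(\fX\Ctrh)\,:\!\cB\ocn^\boL{-},
\end{equation}
where $\cB$ is the dedualizing complex.
 It is proved for $\st=\bb$, $+$, $-$, $\varnothing$, $\abs+$, $\abs-$,
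$\abs$ when $\fX$ has finite Krull dimension, and for $\st=+$,
$\varnothing$ when $\fX$ is
semi-separated~\cite[Main Theorems~5.4.1, 5.5.1, and~5.6.1]{Pform}.
 The second main result~\cite[Main Theorem~6.3.1]{Pform} is
the co-contra correspondence
\begin{equation} \label{cocontra}
 \boR\fHom(\cD,{-})\colon\sD^\co(\fX\Tors)\,\simeq\,
 \sD^\ctr(\fX\Ctrh)\,:\!\cD\ocn^\boL{-}
\end{equation}
associated with a dualizing complex~$\cD$.

 We prove both results below, in Main Theorems~\ref{mgm-thm}
and~\ref{cocontra-thm}.
 One argument gives~\eqref{mgm} for all seven symbols~$\st$ and every
Noetherian formal scheme, with no assumption on dimension or
separatedness.

\subsection{{}}
 The only earlier proof known to us is the one in~\cite{Pform}.
 It passes through the smaller category of \emph{locally cotorsion}
cosheaves.
 Their projective objects are classified by globalizing Enochs' structure
theorem for flat cotorsion modules.
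 The classification provides cosheaves with well-behaved direct images,
and it reduces the study of both functors to the affine case.
 It then remains to compare the derived categories of locally cotorsion
and arbitrary contraherent cosheaves.
 This is done with cotorsion pairs of cosheaves, using
the Raynaud--Gruson theorem in finite dimension and a cotorsion
periodicity theorem in the semi-separated case.
 The assumption of finite dimension is also present in the account
of non-semi-separated schemes in~\cite{Pns}.

 Two observations allow us to omit all of this.
 First, a flat contraadjusted module over a Noetherian ring has no higher
\v Cech homology on any open subset (Lemma~\ref{flat-acyclic}).
 This follows in a few lines from the Greenlees--May formula for derived
completion, and it yields enough projective objects in $\fX\Ctrh$.
 Second, the functor $\boR\fHom(\cB,{-})$ preserves upper bounds on
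cohomology and reflects lower bounds, up to a constant
(Lemma~\ref{amplitude}).
 The proof uses only the structure of injective sheaves.
 Once the adjunction unit has been computed on a single projective
cosheaf, this estimate shows both that $\cB\ocn^\boL{-}$ has finite
amplitude and that the counit is invertible.
 So we never have to analyze complexes of projective cosheaves.

\subsection{{}}
 The framework is Positselski's.
 The functors $\fHom$ and~$\ocn$, their projection formulas,
the construction of projective cosheaves as direct images, and
the filtration on a complex of injective sheaves all come
from~\cite{Pcosh,Pform}.
 The passage from bounded to absolute derived categories is his method
from~\cite[Appendix~A]{Pps}.
 We prove what we need of these, and no result of~\cite{Pcosh,Pform}
is assumed.

 Apart from standard commutative and homological algebra, we use
the Greenlees--May formula, flatness of completions of flat modules,
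the Eklof--Trlifaj theorem, the Keller--Vossieck description of
a stable category, and basic facts about torsion sheaves
from~\cite{AJL,Yek0}.
 The Raynaud--Gruson theorem is needed only for~\eqref{cocontra}.
 Each of these results is stated where it is used.

\section{Preliminaries on Adic Noetherian Rings}

 Complexes are graded cohomologically.
 We write $\sup M$ and $\inf M$ for the supremum and the infimum of
the set $\{i\mid H^i(M)\ne0\}$.
 The absolute derived, coderived, and contraderived categories are
recalled in the appendix.

\subsection{Koszul and \v Cech complexes}
 Let $R$ be a commutative Noetherian ring and $\bs=(s_1,\dotsc,s_r)$ be
a sequence generating an ideal $\fa\subset R$.
 Consider the complexes
$$
 K(\bs)=\bigotimes_i\bigl(R\to R[s_i^{-1}]\bigr), \quad
 C(\bs)=\Bigl(\bigoplus_i R[s_i^{-1}]\to
 \bigoplus_{i<k}R[(s_is_k)^{-1}]\to\dotsb\Bigr),
$$
both starting in degree~$0$.
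 There is a distinguished triangle $K(\bs)\to R\to C(\bs)\to K(\bs)[1]$.
 All the terms of these complexes are finite sums of modules $R[s^{-1}]$,
which are flat of projective dimension at most~$1$.

 Let $\Gamma_\fa$ and $\Lambda_\fa$ denote the $\fa$-power torsion
submodule and the $\fa$-adic completion.
 We use the following classical facts~\cite{GM,AJL0,PSY}.
\begin{enumerate}
\item[(K1)] For an injective $R$-module $J$, the map
$\Gamma_\fa J\to K(\bs)\ot_RJ$ is a quasi-isomorphism.
\item[(K2)] For a flat $R$-module $F$, the morphism
$F\to\RHom_R(K(\bs),F)$ is isomorphic to the completion map
$F\to\Lambda_\fa F$.
 The module $\Lambda_\fa F$ is flat~\cite[Theorem~0.1]{Yek2}.
\item[(K3)] For $K=K(\bs)$ and any complex $M$, the natural morphisms
$K\ot_RM\to K\ot_R\RHom_R(K,M)$ and
$\RHom_R(K,K\ot_RM)\to\RHom_R(K,M)$ are invertible.
\end{enumerate}

\subsection{Contraadjusted contramodules} \label{modules-subsecn}
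 Now let $R$ be complete and separated with respect to an ideal~$I$.
 Put $K_I=K(\bs)$ for a sequence $\bs$ generating~$I$.
 A module $N$ is \emph{torsion} if $\Gamma_IN=N$.
 By Matlis' theory~\cite{Mat}, the injective objects among torsion
modules are the direct sums of injective hulls $E_R(R/\fp)$ with
$\fp\supset I$.
 In particular, they are injective $R$-modules.

 A module $P$ is \emph{contraadjusted} if $\Ext^1_R(R[s^{-1}],P)=0$ for
all $s\in R$.
 It is a \emph{contramodule} if $\RHom_R(R[s^{-1}],P)=0$ for all
$s\in I$.
 Both classes are closed under extensions and products.
 The first is closed under quotients, and the second under kernels and
cokernels.
 So the contraadjusted contramodules form an exact category $\sC_R$, and
an acyclic complex of modules from $\sC_R$ has its cocycles in~$\sC_R$.
 For a continuous map of such rings $R\to S$, restriction of scalars
takes $\sC_S$ into $\sC_R$, because
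$\RHom_R(R[s^{-1}],P)=\RHom_S(S[s^{-1}],P)$.

 The triangle above shows that $K_I\ot_RM\simeq M$ for a complex $M$ of
torsion modules, and that $P\simeq\RHom_R(K_I,P)$ for
a contramodule~$P$.
 For a flat module $F$, the completion $\widehat F=\Lambda_IF$ is a flat
contramodule by~(K2).
 For any contramodule $P$, (K2) and~(K3) give
\begin{gather}
 \RHom_R(\widehat F,P)\simeq\RHom_R(F,P), \label{completion} \\
 P\simeq\RHom_R(K_I,\,K_I\ot_RP). \label{affine-unit}
\end{gather}

\begin{lem} \label{flat-acyclic}
 Let $F$ be a flat contraadjusted $R$-module and\/ $\bs$ be any finite
sequence in $R$, generating an ideal\/~$\fa$.
 Then the complex\/ $\Hom_R(C(\bs),F)$ has cohomology only in
degree\/~$0$, and the map $F\to\Lambda_\fa F$ is surjective.
\end{lem}

\begin{proof}
 The complex $\Hom_R(C(\bs),F)$ sits in degrees~$\le0$.
 It computes $\RHom_R(C(\bs),F)$, since $F$ is contraadjusted.
 By~(K2), the latter object is represented by the complex
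$F\to\Lambda_\fa F$ sitting in degrees $0$ and~$1$.
\end{proof}

 The surjectivity is known even without
flatness~\cite[Section~5]{Pcta}.
 For the next lemma, compare~\cite[Section~D.3]{Pcosh}.

\begin{lem} \label{affine-projectives}
 The category\/ $\sC_R$ has enough projective objects.
 Any projective object $F$ is a flat $R$-module, and\/
$\Ext_R^{>0}(F,Q)=0$ for all $Q\in\sC_R$.
\end{lem}

\begin{proof}
 By the Eklof--Trlifaj theorem~\cite[Lemma~1, Theorems~2 and~10]{ET},
any module $P$ is a quotient $G/N$, where $N$ is contraadjusted and $G$
is a transfinitely iterated extension of modules $R[s^{-1}]$.
 Such a module $G$ is flat, and $\Ext_R^{>0}(G,Q)=0$ for all
contraadjusted~$Q$.

 If $P\in\sC_R$, then $G$ is contraadjusted.
 By Lemma~\ref{flat-acyclic}, $\widehat G$ is a quotient of $G$, so
$\widehat G\in\sC_R$.
 By~\eqref{completion}, we have $\Ext_R^{>0}(\widehat G,Q)=0$ for
$Q\in\sC_R$, and the map $G\to P$ factors through~$\widehat G$.
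 The kernel of $\widehat G\to P$ is a contramodule and a quotient
of $N$, so it belongs to~$\sC_R$.
 Thus the flat modules $\widehat G$ are enough projectives, and every
projective object is a direct summand of one of them.
\end{proof}

\section{Torsion Sheaves and Contraherent Cosheaves}

 From now on, $\fX$ is a Noetherian formal scheme with structure
sheaf~$\cO$.
 The letters $U$, $V$, and $T$ always denote \emph{affine} open subsets.
 When $U$ is fixed, we put $R=\cO(U)$, denote by $I\subset R$ an ideal
of definition, and by $j\colon U\to\fX$ the inclusion.
 Recall that $\cO(V)$ is flat over $R$ for $V\subset U$.
 Any open subset $W\subset U$ is a finite union of principal open
subsets $D(s_i)$ with $s_i\in R$, and we write $C_W=C(\bs)$ for any
such choice.

\subsection{Quasi-coherent torsion sheaves}
 An $\cO$-module $\cM$ is a \emph{quasi-coherent torsion sheaf} if all
the modules $\cM(U)$ are torsion and
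$\cM(V)=\cO(V)\ot_{\cO(U)}\cM(U)$ for $V\subset U$.
 Such sheaves form a Grothendieck category $\fX\Tors$, in which
colimits and kernels are computed on affine open subsets.
 They are preserved by direct images under open immersions, and
$U\Tors$ is the category of torsion $R$-modules~\cite[Section~5.1]{AJL}.
 We identify a torsion $R$-module $N$ with its sheaf on~$U$.
 Then $C_W\ot_RN$ is the \v Cech complex of $N$ on~$W$.
 The functor~$j_*$ preserves injectives, being right adjoint to an exact
functor.

 For $\cM\in\fX\Tors$, put $\cM_U=j_*(\cM(U))$, so that
$\cM_U(V)=\cM(U\cap V)$.
 The ring $R$ acts on~$\cM_U$.
 For an $R$-module $L$, the rule $V\mapsto\cM_U(V)\ot_RL$ defines
an object $\cM_U\ot_RL$ of $\fX\Tors$.
 The \v Cech complex shows that
\begin{equation} \label{flat-tensor}
 \cM_U\ot_RL=j_*(\cM(U)\ot_RL) \qquad\text{if $L$ is flat}.
\end{equation}
 In particular, $\cM_U\ot_R\cO(V)=\cM_V$ for $V\subset U$.

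\subsection{Contraherent cosheaves of contramodules}
\label{cosheaves-subsecn}

\begin{lem} \label{affine-cosheaf}
 Let $P\in\sC_R$, and put $P[V]=\Hom_R(\cO(V),P)$ for $V\subset U$. \par
\textup{(a)} One has\/ $\Ext_R^{>0}(\cO(V),P)=0$ and
$P[V]\in\sC_{\cO(V)}$. \par
\textup{(b)} The rule $P[W]=\varinjlim_{V\subset W}P[V]$ defines
a cosheaf on~$U$.
 Its \v Cech complex for the covering $W=\bigcup_iD(s_i)$ is\/
$\Hom_R(C_W,P)$.
 This complex is a resolution of $P[W]$ when $W$ is affine.
\end{lem}

\begin{proof}
 Put $S=\cO(V)$.
 If $s\in R$ and $D(s)\subset V$, then the flat $R$-modules $R[s^{-1}]$
and $S[s^{-1}]$ have the same completion $\cO(D(s))$.
 By~\eqref{completion}, the functor $\RHom_R({-},P)$ takes both of them
to the module $P[D(s)]$.
 Since $C_V\ot_RS$ is a finite coresolution of $S$, we obtain
$$
 \RHom_R(S,P)\simeq\Hom_R(C_V\ot_RS,\,P)=\Hom_R(C_V,P).
$$
 The left-hand side has cohomology in degrees~$\ge0$, and the right-hand
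side in degrees~$\le0$.
 This proves the Ext vanishing and the assertions about \v Cech
complexes.
 For $t\in S$, the object
$$
 \RHom_S(S[t^{-1}],P[V])\simeq\RHom_R(S[t^{-1}],P)\simeq
 \RHom_R(\cO(D(t)),P)
$$
is therefore concentrated in degree~$0$, and it vanishes for $t\in IS$.
 This proves~(a).

 Finally, $V\mapsto\Hom_{\mathbb Z}(P[V],\mathbb Q/\mathbb Z)$ satisfies
the sheaf axiom for finite coverings by principal open subsets of~$U$.
 So it is the restriction of a sheaf on $U$ to the affine open subsets.
 As $\mathbb Q/\mathbb Z$ is an injective cogenerator, this means that
$W\mapsto P[W]$ is a cosheaf.
\end{proof}

 A \emph{contraherent cosheaf of contramodules} $\fP$ on $\fX$ consists
of modules $\fP[U]\in\sC_{\cO(U)}$ and compatible $\cO(U)$-linear maps
$\fP[V]\to\fP[U]$, for $V\subset U$, that induce isomorphisms
$\fP[V]\simeq\Hom_{\cO(U)}(\cO(V),\fP[U])$.
 This agrees with the definition in~\cite[Sections~3.5--3.6]{Pform}.
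 Indeed, the condition $\Ext^1(\cO(V),\fP[U])=0$ imposed there is
equivalent to contraadjustedness by~\eqref{completion} and
Lemma~\ref{affine-cosheaf}(a), and the cosheaf axiom holds by
Lemma~\ref{affine-cosheaf}(b).
 We will say ``contraherent cosheaf'' for short.

 The functor $\Hom_{\cO(U)}(\cO(V),{-})$ is exact on $\sC_{\cO(U)}$.
 Hence contraherent cosheaves form an idempotent-complete exact category
$\fX\Ctrh$ with exact products, where exact sequences and products are
defined on each~$U$.
 The kernel of a morphism is contraherent as soon as its modules of
cosections are contraadjusted.

 For a complex $\fQ$ in $\fX\Ctrh$, the notation $\sup\fQ$ and $\inf\fQ$
refers to all the complexes $\fQ[U]$ together.
 If they are all exact in degree~$n$, then their $n$-cocycles are
contraadjusted, being quotients of $\fQ^{n-1}[U]$.
 Consequently, $\fQ$ is acyclic in $\fX\Ctrh$ if and only if all
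$\fQ[U]$ are acyclic.
 Moreover, if $\sup\fQ<n$, then the canonical truncation
$\tau_{\le n}\fQ$ is a complex in $\fX\Ctrh$ quasi-isomorphic to~$\fQ$.

\subsection{Direct images}
 Call a torsion $R$-module $N$ \emph{adjusted} if all the complexes
$C_{U\cap V}\ot_RN$, for $V\subset\fX$, have cohomology only in
degree~$0$.
 Call $P\in\sC_R$ \emph{adjusted} if the same holds for the complexes
$\Hom_R(C_{U\cap V},P)$.
 A sheaf $\cM\in\fX\Tors$ is \emph{adjusted} if all $\cM(U)$ are.

 Injective torsion modules are adjusted by~(K1), and flat objects of
$\sC_R$ are adjusted by Lemma~\ref{flat-acyclic}.
 If $N$ is adjusted and $L$ is flat, then $N\ot_RL$ is adjusted.

\begin{lem} \label{direct-image}
\textup{(a)} For adjusted $P\in\sC_R$, the rule $(j_!P)[V]=P[U\cap V]$
defines a contraherent cosheaf on\/~$\fX$.
 For every\/ $\fQ\in\fX\Ctrh$, evaluation on $U$ is a bijection
$$
 \Hom(j_!P,\fQ)\simeq\Hom_R(P,\fQ[U]).
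$$

\textup{(b)} The functors $j_*$ and $j_!$ preserve quasi-isomorphisms
between (possibly unbounded) complexes of adjusted modules.
\end{lem}

\begin{proof}
 Part~(a): put $S=\cO(V)$.
 The \v Cech complex of a covering $U\cap V=\bigcup_iD(s_i)$ is a finite
resolution of the $S$-module $P[U\cap V]$.
 Its terms are finite sums of modules $P[T]$ with $T\subset U\cap V$,
which belong to~$\sC_S$.
 So $P[U\cap V]\in\sC_S$.

 Let $V'\subset V$.
 The completion of the flat $\cO(T)$-module $\cO(T)\ot_S\cO(V')$ is
$\cO(T\cap V')$, so~\eqref{completion} gives
$\Hom_S(\cO(V'),P[T])=P[T\cap V']$.
 Thus the functor $\Hom_S(\cO(V'),{-})$, which is exact on $\sC_S$,
takes our resolution to the \v Cech complex of the covering
$U\cap V'=\bigcup_i(D(s_i)\cap V')$.
 In degree~$0$ we get $\Hom_S(\cO(V'),P[U\cap V])=P[U\cap V']$.

 A map $P\to\fQ[U]$ extends uniquely to compatible maps
$P[T]\to\fQ[T]$ for $T\subset U$, by contraherence.
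 These extend uniquely to a morphism $j_!P\to\fQ$, because $P[U\cap V]$
is the colimit of the modules $P[T]$ over $T\subset U\cap V$.

 Part~(b): let $N$ and $P$ be complexes of adjusted modules of the two
kinds, and put $W=U\cap V$.
 As $C_W$ is a bounded complex, the maps $N(W)\to C_W\ot_RN$ and
$\Hom_R(C_W,P)\to P[W]$ are quasi-isomorphisms.
 It remains to note that $R[s^{-1}]\ot_R{-}$ is exact, and
$\Hom_R(R[s^{-1}],{-})$ is exact on~$\sC_R$.
\end{proof}

\subsection{Contraherent Hom and contratensor product}
 Let $\cM$, $\cJ\in\fX\Tors$ with $\cJ$ injective, and let
$\fP\in\fX\Ctrh$.
 Following~\cite[Sections~3.15--3.16]{Pform}, put
$$
 \fHom(\cM,\cJ)[U]=\Hom(\cM_U,\cJ), \qquad
 \cM\ocn\fP=\varinjlim\nolimits_U\bigl(\cM_U\ot_{\cO(U)}\fP[U]\bigr).
$$
 The transition maps in the colimit come from the equalities
$\cM_V\ot_{\cO(V)}\fP[V]=\cM_U\ot_{\cO(U)}\fP[V]$ for $V\subset U$.

 For any $R$-module $L$ we have
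$$
 \Hom_R(L,\Hom(\cM_U,\cJ))=\Hom(\cM_U\ot_RL,\,\cJ).
$$
 Applying this to a free resolution of a flat module $L$, we see that
the module $\Hom(\cM_U,\cJ)$ has no higher Ext from~$L$.
 The cases $L=R[s^{-1}]$ and $L=\cO(V)$, together
with~\eqref{flat-tensor}, show that $\fHom(\cM,\cJ)\in\fX\Ctrh$.
 The case $L=\fP[U]$ gives the adjunction
\begin{equation} \label{adjunction}
 \Hom(\cM\ocn\fP,\,\cJ)\simeq\Hom(\fP,\fHom(\cM,\cJ)).
\end{equation}

\begin{lem} \label{projection}
 Let\/ $\cM$ be an adjusted sheaf, $F\in\sC_R$ be flat, and $J$ be
an injective torsion $R$-module.
 Then\/ $\Hom_R(\cM(U),J)$ is an adjusted object of\/ $\sC_R$, and
$$
 \cM\ocn j_!F\simeq j_*(\cM(U)\ot_RF), \qquad
 \fHom(\cM,j_*J)\simeq j_!\Hom_R(\cM(U),J).
$$
 If $f\colon\cM(U)\ot_RF\to J$ and $g\colon F\to\Hom_R(\cM(U),J)$ are
adjoint maps, then $j_*f$ corresponds to $j_!g$
under~\eqref{adjunction}.
\end{lem}

\begin{proof}
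 By~\eqref{adjunction} and Lemma~\ref{direct-image}(a), the canonical
map $\cM_U\ot_RF\to\cM\ocn j_!F$ induces a bijection on morphisms into
any injective sheaf.
 So it is invertible, and~\eqref{flat-tensor} gives the first formula.

 The module $P=\Hom_R(\cM(U),J)=\fHom(\cM,j_*J)[U]$ belongs to~$\sC_R$.
 It is adjusted because $\Hom_R(C_W,P)=\Hom_R(C_W\ot_R\cM(U),\,J)$.
 In degree~$0$ this equality gives $P[W]=\Hom_R(\cM(W),J)$.
 For $W=U\cap V$, the right-hand side is $\Hom(\cM_V,j_*J)$, which
proves the second formula.
 The last assertion can be checked on cosections over $U$ by
Lemma~\ref{direct-image}(a), and there it is a tautology.
\end{proof}

\section{Injective Sheaves and Projective Cosheaves}

 Fix a finite affine open covering $\fX=\bigcup_\alpha U_\alpha$ indexed
by $\alpha=1,2,\dotsc$, with rings of functions $R_\alpha$ and
inclusions~$j_\alpha$.
 Put $Z_\alpha=\fX\setminus\bigcup_{\beta<\alpha}U_\beta$.
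 Choose a finite sequence $\bs_\alpha$ in $R_\alpha$ whose zero set in
$U_\alpha$ is $Z_\alpha\cap U_\alpha$.
 Let $m\ge0$ be a bound for the lengths of these sequences.

\subsection{Injective torsion sheaves}
 The next lemma is essentially known; see~\cite[Proposition~4.2]{Yek0}
and~\cite[proof of Lemma~5.4.2]{Pform}.

\begin{lem} \label{injectives}
\textup{(a)} Direct sums of injective objects in\/ $\fX\Tors$ are
injective.
 If\/ $\cJ$ is injective, then so are all the modules\/ $\cJ(U)$. \par
\textup{(b)} Any complex\/ $\cJ$ of injective sheaves has a finite
termwise split filtration with quotients $j_{\alpha*}J_\alpha$, where
$J_\alpha\subset\cJ(U_\alpha)$ is a complex of injective torsion
$R_\alpha$-modules and\/ $\sup J_\alpha\le\sup\cJ+m$.
\end{lem}

\begin{proof}
 Every object of $\fX\Tors$ embeds into a sheaf
$\bigoplus_\alpha j_{\alpha*}J_\alpha$ with injective~$J_\alpha$.
 For a point $x\in U$ with prime ideal $\fp\subset R$, the sheaf
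$j_*E_R(R/\fp)$ is the skyscraper at~$x$ whose value is the injective
hull of the residue field of~$\cO_x$.
 It does not depend on~$U$.
 Hence the injective sheaves are exactly the direct summands of direct
sums of these skyscrapers.
 This proves~(a).

 Filter an injective sheaf $\cJ$ by the subsheaves
$\Gamma_{Z_\alpha}\cJ$ of sections supported in $Z_\alpha$, and put
$J_\alpha=\Gamma_{(\bs_\alpha)}\cJ(U_\alpha)$.
 All these objects are injective, and the natural maps
$\Gamma_{Z_\alpha}\cJ/\Gamma_{Z_{\alpha+1}}\cJ\to j_{\alpha*}J_\alpha$
are isomorphisms.
 Indeed, this is clear for sums of skyscrapers, and it passes to direct
summands.
 The construction is functorial, so it applies to a complex~$\cJ$.
 By~(K1), the complex $J_\alpha$ is then quasi-isomorphic to
$K(\bs_\alpha)\ot_{R_\alpha}\cJ(U_\alpha)$, whence the bound.
\end{proof}

\begin{lem} \label{adjusted-model}
 Every bounded complex in\/ $\fX\Tors$ has a quasi-isomorphism into
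a bounded complex of adjusted sheaves.
\end{lem}

\begin{proof}
 Let $\cJ$ be an injective coresolution of a sheaf $\cM$, and put
$\cH^i_U=H^i(\cJ_U)\in\fX\Tors$.
 Injective sheaves are adjusted, so
$$
 \cH^i_V(U)=H^i(\cJ(U\cap V))=\cH^i_U(V)\simeq
 H^i(C_{U\cap V}\ot_R\cM(U)).
$$
 Choose $d$ such that the complexes $C_{U_\alpha\cap U_\beta}$ sit in
degrees~$\le d$, and let $i>d$.
 The sheaf $\cH^i_{U_\alpha}$ vanishes on every $U_\beta$, so it is zero.
 By the symmetry above, any $\cH^i_V$ then vanishes on every $U_\alpha$,
so it is zero too.
 Thus the $d$-th cosyzygy of any sheaf is adjusted.
 It remains to truncate an injective coresolution of the given complex
far enough to the right.
\end{proof}

\subsection{Projective contraherent cosheaves}

\begin{prop} \label{projectives}
 The category\/ $\fX\Ctrh$ has enough projective objects.
 They are the direct summands of the cosheaves\/
$\bigoplus_\alpha j_{\alpha!}F_\alpha$ with $F_\alpha$ projective
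in\/~$\sC_{R_\alpha}$.
\end{prop}

\begin{proof}
 The modules $F_\alpha$ are flat, hence adjusted.
 By Lemma~\ref{direct-image}(a), the cosheaf
$\fP=\bigoplus_\alpha j_{\alpha!}F_\alpha$ is contraherent and
projective.
 Given $\fQ\in\fX\Ctrh$, choose admissible epimorphisms
$F_\alpha\to\fQ[U_\alpha]$.
 We have to show that the resulting morphism $\fP\to\fQ$ is an admissible
epimorphism over every~$V$.

 If a composition $A\to B\to C$ in an idempotent-complete exact category
is an admissible epimorphism, then so is
$B\to C$~\cite[Proposition~7.6]{Bueh}.
 This settles the case $V=U_\alpha$, and hence the case
$V\subset U_\alpha$.
 Cover an arbitrary $V$ by finitely many principal open subsets $T_i$,
each contained in some~$U_\alpha$.
 Both maps in
$$
 \bigoplus\nolimits_i\fP[T_i]\rarrow\bigoplus\nolimits_i\fQ[T_i]
 \rarrow\fQ[V]
$$
are admissible epimorphisms in $\sC_{\cO(V)}$, the second one by
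Lemma~\ref{affine-cosheaf}(b).
 Their composition factors through $\fP[V]\to\fQ[V]$, so we are done.
\end{proof}

\subsection{The adjunction unit}
 For a bounded complex $\cE$ of adjusted sheaves, put
$$
 \Phi=\cE\ocn{-} \qquad\text{and}\qquad \Psi=\fHom(\cE,{-}).
$$
 By totalization, $\Phi$ acts on complexes of contraherent cosheaves and
$\Psi$ on complexes of injective sheaves.
 Then~\eqref{adjunction} becomes an isomorphism of complexes
$\Hom(\Phi\fP,\cJ)\simeq\Hom(\fP,\Psi\cJ)$.

 Recall that any complex in a Grothendieck category has
a quasi-isomorphism into a homotopy injective complex of injective
objects~\cite[Tag~079P]{SP}.
 We call it a \emph{homotopy injective coresolution}.
 Such coresolutions form a triangulated endofunctor of the homotopy
category.

\begin{prop} \label{unit}
 Assume that the natural morphism
\begin{equation} \label{hypothesis}
 F\rarrow\RHom_R(\cE(U),\,\cE(U)\ot_RF)
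\end{equation}
is invertible for all $U=\Spf R$ and all flat $F\in\sC_R$.
 Let\/ $\fP$ be a projective cosheaf and\/ $\Phi\fP\to\cJ$ be a homotopy
injective coresolution.
 Then the adjoint morphism\/ $\fP\to\Psi\cJ$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
 The assertion does not depend on the choice of $\cJ$, and it passes to
finite sums and direct summands.
 So let $\fP=j_!F$ with $F$ flat.
 Choose a quasi-isomorphism $f\colon\cE(U)\ot_RF\to J$ into a bounded
below complex of injective torsion modules.
 Its adjoint $g\colon F\to\Hom_R(\cE(U),J)$
represents~\eqref{hypothesis}, so it is a quasi-isomorphism.
 All four complexes consist of adjusted modules.
 By Lemma~\ref{direct-image}(b), both $j_*f$ and $j_!g$ are
quasi-isomorphisms.
 By Lemma~\ref{projection}, the first is a coresolution
$\Phi\fP\to j_*J$, and the second is its adjoint.
\end{proof}

\section{Dedualizing Complexes}

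\subsection{The dedualizing complex}
 The only property of the dedualizing complex $\cB\in\sD^\bb(\fX\Tors)$
that we need is that
\begin{equation} \label{dedualizing}
 \cB(U)\simeq K_I \quad\text{in the derived category of $R$-modules,
 for every $U=\Spf R$}.
\end{equation}
 This is part of its definition in~\cite[Section~5.3]{Pform}.

 The existence of $\cB$ can be seen as follows, by a suggestion of
Yekutieli recorded in~\cite[Remark~5.3.3]{Pform}.
 The right derived functor of the torsion subsheaf takes $\cO$ to
a complex of $\cO$-modules whose restriction to $U$ is
$\cO_U\ot_RK_I$~\cite[Lemma~4.5]{Yek0}.
 Its cohomology is bounded and lies in $\fX\Tors$, and its derived
sections over $U$ are~$K_I$.
 The category $\sD^+(\fX\Tors)$ is equivalent to the derived category of
bounded below complexes of $\cO$-modules with cohomology in $\fX\Tors$
(\cite[Theorem~4.8]{Yek0}, \cite[Proposition~5.3.1]{AJL}).
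 This produces~$\cB$.

 Throughout this section, $\cE$ is a bounded complex of adjusted sheaves
representing $\cB$, as provided by Lemma~\ref{adjusted-model}.
 The assumption of Proposition~\ref{unit} holds by~\eqref{affine-unit}
and~\eqref{dedualizing}.

\subsection{The amplitude estimate}

\begin{lem} \label{amplitude}
 For any complex\/ $\cJ$ of injective sheaves, one has \par
\textup{(a)} $\sup\Psi\cJ\le\sup\cJ+m+1$; \par
\textup{(b)} $\inf\cJ\ge\inf\Psi\cJ-m$. \par
\noindent In particular, $\cJ$ is acyclic if and only if\/ $\Psi\cJ$ is.
\end{lem}

\begin{proof}
 Part~(a): by Lemma~\ref{injectives}(b), it suffices to show that
$\sup\Psi(j_*J)\le\sup J+1$ for a complex $J$ of injective torsion
$R$-modules.
 We have
$$
 \Psi(j_*J)[V]=\Hom_R(\cE(W),J), \qquad W=U\cap V.
$$
 Since the terms of $\cE$ are adjusted, $\cE(W)$ is quasi-isomorphic to
$C_W\ot_R\cE(U)$, and so to $C_W\ot_RK_I$.
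 The last complex is bounded, sits in degrees~$\ge0$, and has terms of
projective dimension at most~$1$.
 Hence there is a quasi-isomorphism $L\to\cE(W)$ from a bounded complex
of projective modules sitting in degrees~$\ge-1$.
 Its cone is bounded and the terms of $J$ are injective, so
$\Hom_R(\cE(W),J)\to\Hom_R(L,J)$ is a quasi-isomorphism.
 Finally, $\sup\Hom_R(L,J)\le\sup J+1$.

 Part~(b): by~(a), the functor $\Psi$ preserves quasi-isomorphisms, so
we may assume that $\cJ$ is homotopy injective.
 After a shift, we have to show that $\inf\Psi\cJ\ge0$ implies
$\inf\cJ\ge-m$.
 We claim that
\begin{equation} \label{claim}
 \inf\Hom(\cM,\cJ)\ge-m \qquad\text{for all $\cM\in\fX\Tors$}.
\end{equation}
 This suffices: taking for $\cM$ the sheaf of $i$-cocycles of $\cJ$,
with $i<-m$, we see that its inclusion into $\cJ^i$ lifts
to~$\cJ^{i-1}$.

 Apply Lemma~\ref{injectives}(b) to an injective coresolution of~$\cM$.
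 It allows us to replace $\cM$ in~\eqref{claim} by $j_*J$, where $J$ is
a bounded below complex of injective torsion $R$-modules with
$\sup J\le m$.
 Let $L\to J$ be a resolution by free $R$-modules sitting in
degrees~$\le m$.
 In the derived category of $R$-modules we have
$\cE(U)\ot_RL\simeq K_I\ot_RJ\simeq J$.
 As $J$ is a bounded below complex of injective $R$-modules, there is
an actual quasi-isomorphism $\cE(U)\ot_RL\to J$.
 By~\eqref{flat-tensor} and Lemma~\ref{direct-image}(b), it induces
a quasi-isomorphism $\cE_U\ot_RL\to j_*J$.
 Therefore $\Hom(j_*J,\cJ)$ is quasi-isomorphic to
$$
 \Hom(\cE_U\ot_RL,\,\cJ)=\Hom_R(L,(\Psi\cJ)[U]),
$$
which has no cohomology in degrees~$<-m$.
\end{proof}

\begin{prop} \label{key}
 Let\/ $\fP$ be a bounded above complex of projective cosheaves and\/
$\cJ$ be a complex of injective sheaves.
 A morphism $f\colon\Phi\fP\to\cJ$ is a quasi-isomorphism if and only if
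its adjoint $g\colon\fP\to\Psi\cJ$ is.
\end{prop}

\begin{proof}
 Let $e\colon\Phi\fP\to\cJ_\fP$ be a homotopy injective coresolution.
 The adjoint maps $\eta_\fP\colon\fP\to\Psi\cJ_\fP$ form a morphism of
triangulated functors of~$\fP$.
 By Proposition~\ref{unit}, $\eta_\fP$ is a quasi-isomorphism when $\fP$
is bounded.
 So, in general, the cohomology of $\cone(\eta_\fP)$ does not change if
we remove the terms of $\fP$ in degrees~$>k$.
 By Lemma~\ref{amplitude}(a), it follows that
$\sup\cone(\eta_\fP)\le k+c$, where $c$ depends only on $m$ and~$\cE$.
 Since $k$ is arbitrary, $\eta_\fP$ is a quasi-isomorphism.

 By Lemma~\ref{amplitude}, $\Psi$ preserves and reflects
quasi-isomorphisms.
 So we may assume that $\cJ$ is homotopy injective.
 Then $f$ is homotopic to $h\circ e$ for some
$h\colon\cJ_\fP\to\cJ$, and $g$ is homotopic to $\Psi(h)\circ\eta_\fP$.
 Each of $f$ and $g$ is thus a quasi-isomorphism if and only if $h$ is.
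\end{proof}

\subsection{MGM equivalence}

\begin{mainthm} \label{mgm-thm}
 For every Noetherian formal scheme\/ $\fX$ and each of the symbols\/
$\st=\bb$, $+$, $-$, $\varnothing$, $\abs+$, $\abs-$, $\abs$,
the derived functors
$$
 \boR\fHom(\cB,{-})\colon\sD^\st(\fX\Tors)\,\rightleftarrows\,
 \sD^\st(\fX\Ctrh)\,:\!\cB\ocn^\boL{-}
$$
of\/ $\Psi$ and\/ $\Phi$ are mutually inverse triangulated equivalences.
\end{mainthm}

\begin{proof}
 \emph{Bounded derived categories.}
 Put $n=m+2$.
 If $\cJ$ is an injective coresolution of a sheaf, then $\sup\Psi\cJ<n$
by Lemma~\ref{amplitude}(a).
 If $\fP$ is a projective resolution of a cosheaf, then
$\inf\Phi\fP>-n$.
 Indeed, for a homotopy injective coresolution $\Phi\fP\to\cJ'$,
Proposition~\ref{key} gives $\inf\Psi\cJ'\ge0$, and
Lemma~\ref{amplitude}(b) applies.
 Thus $\Psi\cJ$ and $\Phi\fP$ are quasi-isomorphic to the bounded
complexes $\tau_{\le n}\Psi\cJ$ and $\tau_{\ge-n}\Phi\fP$.

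 Applying $\Psi$ to injective coresolutions $\cJ$ and $\Phi$ to
projective resolutions $\fP$ of bounded complexes, we therefore obtain
functors between $\sD^\bb(\fX\Tors)$ and $\sD^\bb(\fX\Ctrh)$.
 They are adjoint, since
$$
 \Hom_\sD(\Phi\fP,\cJ)=\Hom_\Hot(\Phi\fP,\cJ)\simeq
 \Hom_\Hot(\fP,\Psi\cJ)=\Hom_\sD(\fP,\Psi\cJ).
$$
 By Proposition~\ref{key}, isomorphisms correspond to isomorphisms under
this bijection.
 So the unit and the counit are invertible.

 \emph{Absolute derived categories.}
 Let $\st=+$, $-$, or~$\varnothing$.
 Consider the categories of complexes $\sA=\Com^\st(\fX\Tors)$ and
$\sB=\Com^\st(\fX\Ctrh)$ with their termwise exact structures.
 Then $\sA$ has enough injectives and $\sB$ has enough projectives,
namely the contractible complexes of injective sheaves and of projective
cosheaves.

 View an object of $\sA$ or $\sB$ as a row, and a complex of such
objects as a bicomplex.
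 Let $\Psi$ and $\Phi$ act on each column.
 The columns of an injective coresolution in $\sA$ are injective
coresolutions in $\fX\Tors$, and similarly for~$\sB$.
 Quasi-isomorphisms are detected on columns, truncations are formed in
columns, and the constant $n$ is the same for all columns.
 So the preceding argument applies without change and gives
$\sD^\bb(\sA)\simeq\sD^\bb(\sB)$.

 The operation $M\mapsto\cone(\id_M)$ on rows preserves injective
coresolutions and projective resolutions.
 It also commutes with $\Psi$, $\Phi$, and truncation of columns.
 Any contractible row $M$ is a direct summand of $\cone(\id_M)$.
 Hence both equivalences preserve the thick subcategories generated by
contractible rows.
 By Lemma~\ref{totalization}, passing to the quotients yields
an equivalence
$$
 \Theta\colon\sD^{\abs\st}(\fX\Tors)\simeq\sD^{\abs\st}(\fX\Ctrh).
$$
 Explicitly, $\Theta\cM=\Tot\tau_{\le n}\Psi\cJ$ for an injective
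coresolution $\cM\to\cJ$ in~$\sA$.
 The inverse takes $\fQ$ to $\Tot\tau_{\ge-n}\Phi\fP$ for a projective
resolution $\fP\to\fQ$ in~$\sB$.

 \emph{Conventional derived categories.}
 It remains to show that $\Theta\cM$ is acyclic if and only if $\cM$ is.
 The direct sum totalization $\Tot^\oplus\cJ$ is quasi-isomorphic
to $\cM$, since filtered colimits are exact.
 Its terms are injective by Lemma~\ref{injectives}(a).
 In view of Lemma~\ref{amplitude}, it is enough to check that the natural
map
\begin{equation} \label{comparison}
 \Theta\cM=\Tot\tau_{\le n}\Psi\cJ\rarrow\Psi(\Tot^\oplus\cJ)
\end{equation}
is a quasi-isomorphism.
 This is clear for the subbicomplex of $\cJ$ formed by the columns with
indices~$>k$, where all the sums are finite.
 For the quotient formed by the remaining columns, both sides
of~\eqref{comparison} have no cohomology in degrees~$>k+n$, by
Lemma~\ref{amplitude}(a).
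 Letting $k\to-\infty$ finishes the proof.
\end{proof}

\begin{rem}
 Any two choices of $\cE$ map quasi-isomorphically to a third one, by
Lemma~\ref{adjusted-model}.
 Such maps induce quasi-isomorphisms of the complexes $\cE_U$, by
Lemma~\ref{direct-image}(b).
 So the equivalences do not depend on the choice, up to isomorphism.

 Flasque sheaves are adjusted, and on a semi-separated formal scheme all
sheaves are.
 Hence the representatives of $\cB$ used in~\cite{Pform} are among our
choices of~$\cE$.
 For $\st=\varnothing$, \eqref{comparison} and Lemma~\ref{amplitude}
show that our functor takes a complex $\cM$ to $\fHom(\cE,\cJ)$, for any
complex of injectives $\cJ$ quasi-isomorphic to~$\cM$.
 This is how $\boR\fHom(\cB,{-})$ is defined
in~\cite[Sections~5.4 and~5.6]{Pform}.
 The formula for $\Theta$ is the construction of~\cite[Appendix~A]{Pps},
which is used in~\cite[Section~5.5]{Pform}.
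 Thus we recover the equivalences of~\cite{Pform} themselves.
\end{rem}

\section{Dualizing Complexes}

\subsection{The affine case}
 A \emph{dualizing complex} on $\fX$ is a bounded complex $\cD$ of
injective objects of $\fX\Tors$ with the following property.
 For every $U=\Spf R$ there is an ideal of definition $I$ such that
$D_0=\Hom_R(R/I,\cD(U))$ is a dualizing complex over $R_0=R/I$.
 This means that $D_0$ has finitely generated cohomology and
$R_0\to\Hom_{R_0}(D_0,D_0)$ is a quasi-isomorphism.

\begin{lem} \label{affine-dualizing}
 Put $D=\cD(U)$.
 Let $F\in\sC_R$ be flat and $J$ be an injective torsion $R$-module. \par
\textup{(a)} The terms of $D\ot_RF$ are injective, and the terms of\/
$\Hom_R(D,J)$ are flat. \par
\textup{(b)} The natural maps $F\to\Hom_R(D,\,D\ot_RF)$ and
$D\ot_R\Hom_R(D,J)\to J$ are quasi-isomorphisms. \par
\textup{(c)} The Krull dimension of $R$ is finite, and it bounds
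the projective dimension of $F$ in\/~$\sC_R$.
\end{lem}

\begin{proof}
 The argument is standard; compare~\cite[Section~D.1]{Pcosh}.
 For finitely generated $M$ and any $N$, we have
\begin{gather*}
 \Hom_R(M,\,N\ot_RF)\simeq\Hom_R(M,N)\ot_RF, \\
 M\ot_R\Hom_R(N,J)\simeq\Hom_R(\Hom_R(M,N),J).
\end{gather*}
 For injective $N$, these functors are exact in~$M$.
 This proves~(a).

 Part~(b): apply $R_0\ot_R{-}$ to the first map and $\Hom_R(R_0,{-})$ to
the second one.
 By~(a) and the same two formulas, we get the analogous maps over $R_0$
for $D_0$, $F_0=F/IF$, and $J_0=\Hom_R(R_0,J)$.
 These are quasi-isomorphisms.
 Indeed, for a bounded above resolution $L\to D_0$ by finitely generated
free $R_0$-modules, we have quasi-isomorphisms over~$R_0$
\begin{gather*}
 \Hom(D_0,\,D_0\ot F_0)\simeq\Hom(L,D_0)\ot F_0\simeq F_0, \\
 D_0\ot\Hom(D_0,J_0)\simeq\Hom(\Hom(L,D_0),J_0)\simeq J_0.
\end{gather*}

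 The cone of the second map in~(b) is a bounded complex of injective
torsion modules.
 Its lowest nonzero cohomology $H$ would satisfy $\Hom_R(R_0,H)=0$,
which is impossible.
 The cone of the first map is a bounded complex of flat contramodules.
 Its highest nonzero cohomology would be a contramodule $H$ with
$H=(s_1,\dotsc,s_r)H$ for some $s_i\in I$.
 Any such contramodule is zero.
 Indeed, $H/s_1H=0$ by induction on $r$, so the map
$0=\Hom_R(R[s_1^{-1}],H)\to H$ is surjective.

 Part~(c): a ring with a dualizing complex, such as $R_0$, has finite
Krull dimension~\cite[Corollary~V.7.2]{HarRD}.
 As $I$ lies in the Jacobson radical, $d=\dim R$ is finite too.
 By the Raynaud--Gruson theorem~\cite[Corollaire~II.3.2.7]{RG}, flat
$R$-modules have projective dimension at most~$d$.
 Let $G$ be the $d$-th syzygy of $F$ in~$\sC_R$.
 For $Q\in\sC_R$, Lemma~\ref{affine-projectives} gives
$\Ext^1_R(G,Q)\simeq\Ext_R^{d+1}(F,Q)=0$.
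 So $G$ is projective in~$\sC_R$.
\end{proof}

\subsection{Co-contra correspondence}

\begin{mainthm} \label{cocontra-thm}
 For every Noetherian formal scheme\/ $\fX$ with a dualizing
complex\/ $\cD$, the derived functors
$$
 \boR\fHom(\cD,{-})\colon\sD^\co(\fX\Tors)\,\rightleftarrows\,
 \sD^\ctr(\fX\Ctrh)\,:\!\cD\ocn^\boL{-}
$$
are mutually inverse triangulated equivalences.
\end{mainthm}

\begin{proof}
 Products of flat objects of $\sC_R$ are flat, and $j_!$ commutes with
products by the \v Cech formula for $P[W]$.
 So any product of projective cosheaves is a direct summand of a cosheaf
$\bigoplus_\alpha j_{\alpha!}F_\alpha$ with flat~$F_\alpha$.
 By Lemmas~\ref{affine-dualizing}(c) and~\ref{direct-image}, its
projective dimension is at most $\max_\alpha\dim R_\alpha$.
 Direct sums of injective sheaves are injective.
 Hence Lemma~\ref{second-kind} and its dual give
$$
 \sD^\ctr(\fX\Ctrh)\simeq\Hot(\fX\Ctrh_\prj), \qquad
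 \sD^\co(\fX\Tors)\simeq\Hot(\fX\Tors^\inj).
$$
 The derived functors are $\Phi$ and $\Psi$ for $\cE=\cD$, applied to
complexes of projectives and injectives, respectively.
 By Lemmas~\ref{projection} and~\ref{affine-dualizing}(a), $\Phi$ takes
$\Hot(\fX\Ctrh_\prj)$ into $\Hot(\fX\Tors^\inj)$.

 Proposition~\ref{unit} applies by Lemma~\ref{affine-dualizing}(a,b).
 So, for a projective cosheaf $\fP$, the unit $\fP\to\Psi\Phi\fP$ is
a quasi-isomorphism of complexes sitting in a fixed finite range of
degrees.
 For a complex $\fP$ of projectives, the cone of the unit is therefore
the totalization of a finite exact sequence of complexes.
 Thus $\fP\simeq\Psi\Phi\fP$ in $\sD^\ctr(\fX\Ctrh)$.
 By adjunction and Lemma~\ref{second-kind}, the functor $\Phi$ is fully
faithful.

 It remains to show that $\Phi$ is essentially surjective.
 Its essential image is a triangulated subcategory.
 By Lemma~\ref{injectives}(b), it suffices to find in it every complex
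$j_*J$, where $J$ is a complex of injective torsion $R$-modules.
 Put $D=\cD(U)$.
 By Lemma~\ref{affine-dualizing}(a,c), the complex $\Hom_R(D,J)$ has
a finite resolution by complexes of projective objects of~$\sC_R$.
 Let $F$ be its totalization, and consider the maps
$$
 D\ot_RF\rarrow D\ot_R\Hom_R(D,J)\rarrow J.
$$
 The cone of each is the totalization of a finite exact sequence of
complexes of injective modules.
 For the first map, this holds because a finite exact sequence of flat
modules stays exact after tensoring.
 For the second map, it holds by Lemma~\ref{affine-dualizing}(b).
 Such sequences split termwise, so both cones are contractible.
 Hence $\Phi(j_!F)\simeq j_*(D\ot_RF)$ is homotopy equivalent to~$j_*J$.
\end{proof}

\appendix

\section{Category-Theoretic Background}

 Both lemmas in this appendix are due to Positselski.
 We include their proofs, which are short.

\subsection{Absolute derived categories}
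 Let $\sE$ be an idempotent-complete exact category~\cite{Bueh}, and let
$\st=+$, $-$, or~$\varnothing$.
 Denote by $\Com^\st(\sE)$ the category of bounded below, bounded above,
or arbitrary complexes, with the termwise exact structure.
 Let $\Hot^\st(\sE)$ be its homotopy category.
 The \emph{absolute derived category} $\sD^{\abs\st}(\sE)$ is
the quotient of $\Hot^\st(\sE)$ by the thick subcategory generated by
the totalizations of short exact sequences in $\Com^\st(\sE)$.
 Its further quotient by the acyclic complexes is $\sD^\st(\sE)$.

\begin{lem} \label{totalization}
 Totalization identifies\/ $\sD^{\abs\st}(\sE)$ with the quotient of\/
$\sD^\bb(\Com^\st(\sE))$ by the thick subcategory generated by
the contractible objects of\/ $\Com^\st(\sE)$.
\end{lem}

\begin{proof}
 We follow~\cite[Proposition~A.3]{Pps}.
 By the Keller--Vossieck theorem~\cite[Exemple~2.3]{KV}, the natural
functor from the stable category of a Frobenius exact category to its
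bounded derived category modulo the bounded complexes of projectives is
an equivalence.
 Apply this to $\Com^\st(\sE)$ with the termwise \emph{split} exact
structure.
 Its projectives are the contractible complexes, and its stable category
is $\Hot^\st(\sE)$.

 Totalization is left inverse to the resulting equivalence.
 So it identifies $\Hot^\st(\sE)$ with the quotient of
$\Hot^\bb(\Com^\st(\sE))$ by the thick subcategory generated by
the contractible objects and the termwise split short exact sequences.
 Now factor out all the short exact sequences on one side, and their
totalizations on the other.
\end{proof}

\subsection{Coderived and contraderived categories}
 Assume that $\sE$ has exact products.
 The \emph{contraacyclic} complexes form the smallest thick subcategory
of $\Hot(\sE)$ that contains the totalizations of short exact sequences
of complexes and is closed under products.
 The quotient is the \emph{contraderived category} $\sD^\ctr(\sE)$.
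 The \emph{coderived category} $\sD^\co$ is defined dually, with direct
sums.

\begin{lem} \label{second-kind}
 Assume that\/ $\sE$ has enough projectives, and that countable products
of projectives have bounded projective dimension.
 Then morphisms out of a complex of projectives are the same in\/
$\Hot(\sE)$ and in\/ $\sD^\ctr(\sE)$, and the functor\/
$\Hot(\sE_\prj)\to\sD^\ctr(\sE)$ is an equivalence.
\end{lem}

\begin{proof}
 We follow~\cite[Sections~3.7--3.8]{Pkoszul}.
 For a complex of projectives $P$, the functor $\Hom(P,{-})$ preserves
products and short exact sequences of complexes.
 So it takes contraacyclic complexes to acyclic ones, which proves
the first assertion.

 Given a complex $Q$, choose an exact sequence
$X=(\dotsb\to P_1\to P_0\to Q\to0)$, where the $P_i$ are complexes of
projectives.
 Let $X_k=(0\to Z_k\to P_k\to\dotsb\to Q\to0)$ be its finite exact
quotients.
 The tower $(X_k)$ is eventually constant in each position, with
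limit~$X$.
 So there is a termwise split exact sequence
$$
 0\rarrow\Tot^\Pi X\rarrow\prod\nolimits_k\Tot X_k\rarrow
 \prod\nolimits_k\Tot X_k\rarrow0,
$$
where $\Tot^\Pi$ is the product totalization.
 Hence $\Tot^\Pi X$ is contraacyclic, and $Q\simeq\Tot^\Pi P_\bullet$ in
$\sD^\ctr(\sE)$.
 The terms of the last complex have bounded projective dimension.
 It therefore has a finite resolution by complexes of projectives, whose
totalization is isomorphic to $Q$ in $\sD^\ctr(\sE)$.
\end{proof}

\end{document}
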